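\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
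\newcommand{\prim}{\mathrm{prim}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hProj}{hProj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Calle, Chan, and Mejia constructed a $2$-connected linearization map out of the genuine equivariant $A$-theory of a $G$-connected $G$-space. We extend this map to all $G$-spaces and study its fiber. Their range is exact: for a nonempty space the map is never surjective on $\pi_3^G$, and it is injective on $\pi_2^G$ only if the space is induced from the trivial group. When the fixed sets are simply connected, we bound the kernel on $\pi_2^G$ and compute it for many groups. In all degrees, we split the geometric fixed points of the fiber over the cyclic quotients of $G$ and determine exactly when they vanish.
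\end{abstract}

\title[The fiber of equivariant linearization]{The fiber of the\\genuine equivariant linearization map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Waldhausen's $A$-theory of a connected space $Y$ is compared with the $K$-theory of a discrete ring by the \emph{linearization map}
\[
\ell\colon A(Y)\to K(\ZZ[\pi_1Y]).
\]
This map is an isomorphism on $\pi_0$ and $\pi_1$, where one finds the finiteness obstruction and Whitehead torsion, and it is surjective on $\pi_2$ \cite{Wal}. Degree $2$ is thus the first in which $A$-theory can know more than the group ring. The kernel in this degree gives rise to the second obstruction to pseudoisotopy of Hatcher--Wagoner and Igusa \cite{HW,Igu}.

For a finite group $G$ and a $G$-space $X$, Malkiewich--Merling \cite{MM} define a genuine $G$-spectrum $A_G(X)$. Its relation to equivariant $h$-cobordisms was recently established in \cite{GIMM}, and a genuine equivariant Dennis trace is constructed in \cite{HR}. Calle--Chan--Mejia \cite[\S4.2]{CCM} lift $\ell$ to a map $L$ of genuine $G$-spectra and prove that $L$ is $2$-connected, assuming that $X$ is based and every $X^H$ is connected. They also outline an extension to spaces with a $G$-fixed point and finitely many components in each fixed set. To our knowledge this is the strongest result on $L$ so far.

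In this paper we remove the hypotheses on $X$ and describe what happens beyond this range. Write $\Pi_GX$ for the equivariant fundamental groupoid, $WH$ for the Weyl group of $H\leq G$, and $\cL Y$ for the free loop space of $Y$.

\begin{introtheorem}[Theorems \ref{thm:general} and \ref{thm:sharp}]\label{A}
For every $G$-space $X$ there is a natural map of genuine $G$-spectra
\[
L\colon A_G(X)\to K_G(\ZZ[\Pi_GX]),
\]
extending that of \cite{CCM}, with the following properties.
\begin{enumerate}
\item The map $L$ is $2$-connected, and its fiber $F_G(X)$ satisfies
\[
\pi_2^GF_G(X)\cong\bigoplus_{(H)\leq G}H_0\bigl(\cL(X^H_{hWH});\,\ZZ/2\oplus\pi_2\bigr).
\]
\item If $X$ is nonempty, then $L$ is not surjective on $\pi_3^G$.
\item If $G$ does not act freely on $\pi_0X$, then $L$ is not injective on $\pi_2^G$.
\end{enumerate}
\end{introtheorem}

Part (1) follows formally from Waldhausen's work and a splitting by isotropy type, and (2) reduces to the known case of a point. Part (3) does not reduce in this way, since $\pi_2A(*)\to K_2(\ZZ)$ is an isomorphism. It shows that when $G\neq e$ the range of \cite{CCM} cannot be improved for any space to which their theorem applies.

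We can often compute the kernel. Call an element of a finite group $W$ \emph{real} if it is conjugate to its inverse. Define three numbers:
\begin{itemize}
\item $k(W)$ counts the conjugacy classes of $W$;
\item $s(W)$ counts the non-real conjugacy classes of elements of odd order, up to the equivalence relation generated by $[w]\sim[w^2]$ and $[w]\sim[w^{-1}]$;
\item $c(W)$ counts the conjugacy classes of nontrivial cyclic subgroups $C$ for which $|C|$ and $[N_WC:Z_WC]$ are both odd.
\end{itemize}

\begin{introtheorem}[\S\ref{sub:kernel}]\label{B}
Suppose that every $X^H$ is nonempty and simply connected. The kernel of $L$ on $\pi_2^G$ is
\[
\bigoplus_{(H)\leq G}\Bigl((\ZZ/2)^{d(WH)}\oplus\bigoplus_{[w]\in\conj WH}H_0\bigl(Z_{WH}(w);\pi_2X^H\bigr)\Bigr),
\]
where $d(W)$ depends only on the group $W$ and
\[
k(W)-1-s(W)\ \leq\ d(W)\ \leq\ k(W)-1-c(W).
\]
The lower bound is attained by all Weyl groups of $G$ in each of these cases: $|G|=2^a3^b$; $|G|<30$; $G$ is dihedral; $G$ has odd prime order $p$ and $\QQ(\zeta_p)$ has odd class number. Neither bound is attained by all finite groups.
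\end{introtheorem}

We do not determine $d(W)$ for every finite group. Both theorems rest on a study, for a group $\pi$, of the boundary map
\[
\chi\colon K_3(\ZZ[\pi])\to\FF_2[\conj\pi]
\]
of the linearization of $B\pi$. This is the homotopy-theoretic counterpart of Igusa's generalized Grassmann invariant \cite{Igu}, although we use no comparison with his definition.

\begin{introtheorem}[Corollary \ref{cor:square} and Propositions \ref{prop:cyclotomic} and \ref{prop:real}]\label{C}
Let $\pi$ be a group and let $x\in K_3(\ZZ[\pi])$.
\begin{enumerate}
\item Squaring permutes the conjugacy classes that occur in $\chi(x)$.
\item For every cyclic subgroup $C\leq\pi$ of odd order, $\sum_{\gamma\in C}[\gamma]$ is in the image of $\chi$.
\item If $\pi$ is finite, then inversion permutes the classes that occur in $\chi(x)$, and no real class other than $[1]$ occurs.
\end{enumerate}
\end{introtheorem}

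Part (1) builds on the calculation of traces of units by B\"okstedt--Waldhausen \cite{BW} and Schlichtkrull \cite{Sch}. Part (2) shows that $\chi$ can be nonzero modulo $[1]$, already for $\pi=C_3$.

Our last result concerns all degrees. For a space $B$ over $BW$, let $\cL^{\gen}B\subseteq\cL B$ consist of the loops whose monodromy generates $W$. The circle group $\TT$ acts on it by rotation.

\begin{introtheorem}[\S\ref{sec:geometric}]\label{D}
For every $G$-space $X$, the geometric fixed points $\Phi^GF_G(X)$ split naturally as a sum over the normal subgroups $N$ with $G/N$ cyclic. The summand for $N=G$ is the fiber of the classical linearization of $X^G$. Rationally, and after completion at any prime dividing $[G:N]$, the summand for $N$ is
\[
\Sigma\fib\bigl(\Sigma^\infty_+\cL^{\gen}B\to\THH(\ZZ)\otimes\Sigma^\infty_+\cL^{\gen}\tau_{\leq1}B\bigr)_{h\TT},\qquad B=X^N_{h(G/N)}.
\]
The map $\Phi^GL$ is an equivalence if and only if none of these spaces $X^N$ has a $G$-invariant path component. Otherwise it is $2$-connected and not $3$-connected.
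\end{introtheorem}

The reduction to cyclic quotients is a relative and integral version of the cyclic induction theorem for $\TC$ of L\"uck--Reich--Rognes--Varisco \cite{LRRV}. The formula for the summands extends a calculation of Hesselholt--Nikolaus \cite{HN} for group rings of $C_p$.

\subsection{Outline}
Section \ref{sec:background} states the non-equivariant results that we use. In Section \ref{sec:construction} we construct $L$ for all $G$-spaces. Section \ref{sec:two} treats degree $2$ and completes the proofs of Theorems \ref{A}, \ref{B}, and \ref{C}. Section \ref{sec:geometric}, which is independent of Section \ref{sec:two}, proves Theorem \ref{D}.

\subsection{Notation and Conventions}
We work with $\infty$-categories, and $K$ denotes connective $K$-theory. A map of spectra is \emph{$n$-connected} if its fiber has no homotopy below degree $n$. For a map of $G$-spectra we require this on all fixed points. The $\infty$-category $\cS_G$ of $G$-spaces consists of presheaves on the orbit category $\cO_G$, and genuine $G$-spectra are spectral Mackey functors \cite{Bar}. We write $Z_W(-)$ and $N_W(-)$ for centralizers and normalizers, and $\conj\pi$ for the set of conjugacy classes of $\pi$.

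\section{Background on linearization}\label{sec:background}

In this section we fix a model for linearization and recall what is known about its fiber.

\begin{definition}
Let $I$ be a small $\infty$-category. The \emph{free object} on $i\in I$ is $\Sigma^\infty_+\Map(-,i)\in\Fun(I^{\op},\Sp)$. Let $\Proj I$ be the additive $\infty$-category of retracts of finite sums of free objects. Its homotopy category $\hProj I$ is the category of finitely generated projective $\ZZ[hI]$-modules.
\end{definition}

For an additive $\infty$-category $\mathcal A$, let $\Perf\mathcal A$ denote the compact objects among additive functors $\mathcal A^{\op}\to\Sp$, and put $K(\mathcal A)=K(\Perf\mathcal A)$. Then $\Perf(\Proj I)$ consists of the compact objects of $\Fun(I^{\op},\Sp)$, and $\Perf(\hProj I)$ consists of the perfect complexes over $\ZZ[hI]$.

When $I$ is a space $Y$, the functor $\Proj Y\to\hProj Y$ induces the linearization $\ell\colon A(Y)\to K(\ZZ[\Pi Y])$, where $\Pi Y$ is the fundamental groupoid. We denote its fiber by $F(Y)$. All three functors of $Y$ take disjoint unions to direct sums. Similarly, for a connective ring spectrum $R$ we write $F(R)$ for the fiber of $K(R)\to K(\pi_0R)$, and $\chi\colon K_3(\pi_0R)\to\pi_2F(R)$ for the boundary map.

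\begin{theorem}[{\cite[\S1]{Wal}}]\label{thm:wald}
The spectrum $F(R)$ has no homotopy below degree $2$, and there is a natural isomorphism $\pi_2F(R)\cong\HH_0(\pi_0R;\pi_1R)$. Under this isomorphism the map
\[
M_m(\pi_1R)=\pi_2\fib\bigl(BGL_m(R)\to BGL_m(\pi_0R)\bigr)\to\pi_2F(R)
\]
is the trace of matrices.
\end{theorem}

\begin{corollary}\label{cor:wald}
For every space $Y$ there is a natural isomorphism
\[
\pi_2F(Y)\cong H_0(\cL Y;\ZZ/2\oplus\pi_2)=\FF_2[\pi_0\cL Y]\oplus H_0(\cL Y;\pi_2),
\]
where $\pi_2$ is the local system $\gamma\mapsto\pi_2(Y,\gamma(1))$.
\end{corollary}
\begin{proof}
We may assume that $Y$ is connected, with fundamental group $\pi$. Then $F(Y)=F(R)$ for $R=\Sph[\Omega Y]$, and $\pi_1R=(\ZZ/2\oplus\pi_2Y)[\pi]$, where $\ZZ/2$ is generated by the Hopf map $\eta$. The coinvariants under conjugation are $\bigoplus_{[\gamma]}H_0(Z_\pi(\gamma);\ZZ/2\oplus\pi_2Y)$. This is the stated group, because $\pi_0\cL Y=\conj\pi$ and $\pi_1(\cL Y,\gamma)\to\pi$ has image $Z_\pi(\gamma)$.
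\end{proof}

\begin{theorem}[{\cite{BW}; see also \cite{Igu}}]\label{thm:point}
The map $\pi_2A(*)\to K_2(\ZZ)$ is an isomorphism. Equivalently, $\chi\colon K_3(\ZZ)\cong\ZZ/48\to\ZZ/2$ is surjective.
\end{theorem}

In higher degrees we use trace methods. The cyclic bar construction identifies the effect of linearization on $\THH$ with the natural map of cyclotomic spectra
\[
\Sigma^\infty_+\cL Y\to\THH(\ZZ)\otimes\Sigma^\infty_+\cL\tau_{\leq1}Y.
\]
Here the Frobenius $\varphi_p$ of $\Sigma^\infty_+\cL Y$ is induced by the map $\cL Y\to(\cL Y)^{hC_p}$ that traverses a loop $p$ times \cite{BHM}, \cite[\S IV.3]{NS}. Let $\Theta(Y)$ be the fiber, which is a connective cyclotomic spectrum.

\begin{theorem}\label{thm:trace}
Let $p$ be a prime.
\begin{enumerate}
\item The functor $\TC(-)/p$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}.
\item The cyclotomic trace $F(Y)\to\TC(\Theta(Y))$ is an equivalence modulo $p$ \cite{DGM}.
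\item There is a natural rational equivalence $F(Y)\simeq\Sigma\Theta(Y)_{h\TT}$ \cite{Goo}.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are usually stated for rings, which covers connected $Y$. The general case follows since both sides take disjoint unions to sums.

\section{Linearization for arbitrary $G$-spaces}\label{sec:construction}

In this section we construct $L$ by passing to homotopy categories, which requires no basepoints. We then identify it on fixed points.

For a $G$-space $X$, let $\cO_X$ be the $\infty$-category of $G$-maps $G/H\to X$. Its homotopy category is $\Pi_GX$, and its maximal subgroupoid is $\coprod_{(H)}X^H_{hWH}$. The category $\Fun(\cO_X^{\op},\Sp)$ is the stabilization of $(\cS_G)_{/X}$. Hence a map $f\colon X\to X'$ induces an adjunction $f_!\dashv f^*$, and these adjunctions satisfy base change for pullback squares. By unfurling \cite[\S11]{Bar}, they define a functor on spans of $G$-spaces.

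The functor $f_!$ preserves free objects. Call $f$ \emph{finite} if its pullback along every map $G/H\to X'$ is a finite $G$-set. In this case $f^*$ sends a free object to a finite sum of free objects. Thus $X\mapsto\Proj\cO_X$ is a functor on spans whose backward map is finite. The product of a $G$-space with a span of finite $G$-sets is such a span, so the following makes sense.

\begin{definition}
The \emph{equivariant linearization} $L\colon A_G(X)\to K_G(\ZZ[\Pi_GX])$ is the map of spectral Mackey functors whose value on a finite $G$-set $T$ is
\[
K(\Proj\cO_{X\times T})\to K(\hProj\cO_{X\times T}).
\]
We denote its fiber by $F_G(X)$.
\end{definition}

The restriction of $L$ to a subgroup $H$ is the linearization of the underlying $H$-space. Our results on $\pi_*^G$ and $\Phi^G$ therefore apply to all subgroups.

\begin{remark}
We compare this with \cite{MM,CCM}. Inverting the weak equivalences between finitely dominated retractive $H$-spaces over $X$ gives the compact pointed objects of $(\cS_G)_{/X\times G/H}$. Inverting suspension, which does not change $K$-theory, then gives $\Perf(\Proj\cO_{X\times G/H})$. The restriction functors become the functors $f^*$. In \cite[Appendix B]{CCM}, as here, the $G$-spectra and the map between them are obtained from the restrictions by passing to left adjoints.

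If $X$ is based and $G$-connected, then $\ZZ[\Pi_GX]$-modules are modules over the coefficient ring $\ZZ[\underline{\pi_1(X)}]$ \cite[\S4.4]{CCM}. The functor used in \cite{CCM}, relative chains on universal covers, sends $X\amalg G/H$ to the free module on the given point $G/H\to X$, with paths acting tautologically. It is therefore the exact extension of $\Proj\to\hProj$.
\end{remark}

The next splitting is that of \cite{BD}, \cite[\S10]{Luc}, and \cite[\S4.2]{CCM}. We include a proof because we need it for all $X$, and naturally in $X$.

\begin{proposition}\label{prop:split}
The inclusion of the maximal subgroupoid of $\cO_X$ identifies $L^G$ with the sum of the maps
\[
\ell\colon A(X^H_{hWH})\to K(\ZZ[\Pi X^H_{hWH}]),\qquad (H)\leq G.
\]
This identification is natural in $X$. In particular, applied to the spaces $X\times T$, it is compatible with transfers.
\end{proposition}
\begin{proof}
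Choose representatives $H_1,\dots,H_r$ of the conjugacy classes, listed by increasing cardinality. Let $\mathcal C$ be $\Perf(\Proj\cO_X)$ or $\Perf(\hProj\cO_X)$. Let $\mathcal C_i$ be the thick subcategory generated by the free objects on the points $G/H_i\to X$.

A $G$-map $G/H_i\to G/H_j$ exists only if $i\leq j$, and it is invertible if $i=j$. So the mapping spectra from $\mathcal C_i$ to $\mathcal C_j$ vanish for $i>j$, and $\mathcal C_i$ is the corresponding category for the space $X^{H_i}_{hWH_i}$. The $\mathcal C_i$ generate $\mathcal C$, so they form a semiorthogonal decomposition. By additivity, $\bigoplus_iK(\mathcal C_i)\to K(\mathcal C)$ is an equivalence. Naturality holds because the inclusion of the maximal subgroupoid is natural.
\end{proof}

\begin{theorem}\label{thm:general}
Parts (1) and (2) of Theorem \ref{A} hold.
\end{theorem}
\begin{proof}
Part (1) follows from Proposition \ref{prop:split}, Theorem \ref{thm:wald}, and Corollary \ref{cor:wald}. For (2), choose a point of $Y=X_{hG}$. By Theorem \ref{thm:point} and naturality, the image of $\chi$ contains the class of the constant loop in $\FF_2[\pi_0\cL Y]$. Hence $\chi\neq0$, and $\ell$ is not surjective on $\pi_3$.
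\end{proof}

\section{The kernel in degree two}\label{sec:two}

The kernel of $\ell$ on $\pi_2$ is the cokernel of $\chi$. In this section we constrain the image of $\chi$ in two ways, and we construct classes that lie in it. For $x\in K_3(\ZZ[\pi])$ we write $\chi(x)_\gamma$ for the coefficient of $[\gamma]$ in $\chi(x)$.

\subsection{The trace of a unit}

Let $R$ be a connective $\mathbb E_\infty$-ring. We identify $\pi_i\mathrm{gl}_1R$ with $\pi_iR$ for $i\geq1$. Write $\eta_\otimes\colon\pi_1R\to\pi_2R$ for multiplication by $\eta$ in the spectrum of units $\mathrm{gl}_1R$. By \cite[Theorem 1.1]{Sch}, the composite
\begin{equation}\label{eq:sch}
\pi_1R=\pi_2BGL_1(R)\to K_2(R)\to\pi_2\THH(R)\to\pi_2R
\end{equation}
is $\eta_\otimes$, where the last map is induced by multiplication. The following formula is surely known to experts. A similar quadratic term is found by the same method in \cite[\S6]{MS}.

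\begin{lemma}\label{lem:eta}
For $x\in\pi_1R$ we have $\eta_\otimes(x)=\eta x+x^2$.
\end{lemma}
\begin{proof}
For the free $\mathbb E_\infty$-ring on a class $x$ of degree $1$, the group $\pi_2$ is $(\ZZ/2)^3$ with basis $\eta^2,\eta x,x^2$. Since $\eta_\otimes$ is natural and $\eta_\otimes(0)=0$, there are universal constants $a,b\in\FF_2$ with $\eta_\otimes(x)=a\eta x+bx^2$.

First take $R=\Sph$ and $x=\eta$. This class comes from the infinite loop map $SO\to GL_1(\Sph)$, and $\pi_2SO=0$. Thus $(a+b)\eta^2=0$, and $a=b$.

Next take $R=H\FF_2\otimes\Sigma^\infty_+QS^1$. Let $x$ be the image of the generator $\iota\in\pi_1QS^1$ under the infinite loop map $QS^1\to GL_1(R)$. Then $\eta_\otimes(x)$ is the Hurewicz image of $\eta\iota$ in $H_2(QS^1;\FF_2)$. This is nonzero, because $QS^1$ is the product of $S^1$ with a simply connected space having $\pi_2=\ZZ/2$. Hence $a=b=1$.
\end{proof}

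For a space $Y$, the Dennis trace and the projection $\cL Y\to\pi_0\cL Y$ give a natural homomorphism
\[
\tau\colon\pi_2F(Y)\to\pi_2A(Y)\to\pi_2\Sigma^\infty_+\cL Y\to\pi_2\Sigma^\infty_+(\pi_0\cL Y)\cong\FF_2[\pi_0\cL Y].
\]

\begin{proposition}\label{prop:tau}
On the summand $\FF_2[\pi_0\cL Y]$ of $\pi_2F(Y)$ we have $\tau[\gamma]=[\gamma]+[\gamma^2]$.
\end{proposition}
\begin{proof}
By naturality we may assume that $Y=S^1$ and $\gamma$ is the identity. Then $A(Y)=K(R)$ for the $\mathbb E_\infty$-ring $R=\Sph[t^{\pm1}]$, and the projection to $\pi_0\cL Y$ induces the multiplication map $\THH(R)\to R$. By Theorem \ref{thm:wald}, the class $[\gamma]$ is represented by $\eta t\in\pi_2BGL_1(R)$. Now \eqref{eq:sch} and Lemma \ref{lem:eta} give $\tau[\gamma]=\eta^2t+\eta^2t^2$.
\end{proof}

\begin{corollary}\label{cor:square}
For any group $\pi$ and $x\in K_3(\ZZ[\pi])$, squaring permutes the classes that occur in $\chi(x)$. If $\pi$ is finite, they are classes of elements of odd order.
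\end{corollary}
\begin{proof}
Let $S$ be this finite set of classes. Since $\tau\chi=0$, we have $\sum_S[\gamma]=\sum_S[\gamma^2]$. So $S$ is contained in its image under squaring, and squaring must permute it. Each $[\gamma]\in S$ then equals $[\gamma^{2^j}]$ for some $j\geq1$, which excludes even order.
\end{proof}

\begin{theorem}\label{thm:sharp}
If $G$ does not act freely on $\pi_0X$, then $L$ is not injective on $\pi_2^G$.
\end{theorem}
\begin{proof}
Let $V\neq e$ be the stabilizer of a component of $X$, and let $Y$ be the corresponding component of $X_{hG}$. Then $\pi_1Y$ surjects onto $V$.

Choose $v\in V$ whose order is the smallest prime $q$ dividing $|V|$. The group $N_V\langle v\rangle/Z_V\langle v\rangle$ has order dividing both $q-1$ and $|V|$, so it is trivial. Hence $v$ is not conjugate to $v^2$ in $V$. If $\gamma\in\pi_1Y$ lifts $v$, then $\tau[\gamma]\neq0$ by Proposition \ref{prop:tau}. So $[\gamma]\in\pi_2F(Y)$ has nonzero image in $\pi_2A(Y)$, and Proposition \ref{prop:split} finishes the proof.
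\end{proof}

\subsection{Cyclotomic classes}

The classes constructed here are modeled on the cyclotomic elements of Bloch and Soul\'e in $K_3$ of number fields. Fix $\beta\in\pi_2(\Sph;\ZZ/2)$ with Bockstein $\eta$. We write $\{u\}$ for the class in $K_1$ of a unit $u$, so that $\eta$ maps to $\{-1\}$.

\begin{lemma}\label{lem:F3}
The class $\{-1\}\beta$ is nonzero in $K_3(\FF_3;\ZZ/2)$.
\end{lemma}
\begin{proof}
Complete at $2$. By Quillen's theorem, in the form \cite[Ch.~VIII]{May}, $K(\FF_3)$ is the connective cover of the ring spectrum $J=\fib(\psi^3-1\colon KU\to KU)$. The boundary map $\partial\colon\Sigma^{-1}KU\to J$ is $J$-linear, and $\eta=\partial b$ for the Bott class $b$. The class $\beta$ is nonzero in $\pi_2(J;\ZZ/2)$, which injects into $\pi_2(KU;\ZZ/2)$, so $\beta$ maps to $b$. Thus $\eta\beta=\partial(b^2)$. This is nonzero since $\psi^3-1$ vanishes on $\pi_4(KU;\ZZ/2)$.
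\end{proof}

\begin{proposition}\label{prop:cyclotomic}
Let $C$ be cyclic of odd order $n$, and let $\nu=\sum_{\gamma\in C}\gamma$. There is a class $x\in K_3(\ZZ[C])$ with $\chi(x)=\nu$ in $\FF_2[C]$.
\end{proposition}
\begin{proof}
Let $g$ generate $C$ and put $u=1+g$. This is a unit of $\ZZ[\frac12][C]$, because $u(1-g+\dots+g^{n-1})=2$. The Steinberg relation gives $\{u,-g\}=0$. So $\{u,-1\}=-\{u,g\}$ is killed by both $2$ and $n$, and it vanishes. This symbol is the Bockstein of $\{u\}\beta$, which therefore lifts to $K_3(\ZZ[\frac12][C])$.

The ring $\ZZ[C]$ is regular at the primes above $2$, so there is an exact localization sequence
\[
K_3(\ZZ[C])\to K_3(\ZZ[\tfrac12][C])\to K_2(\FF_2[C])=0.
\]
Hence there is a class $x\in K_3(\ZZ[C])$ that maps to $\{u\}\beta$ in $K_3(\ZZ[\frac12][C];\ZZ/2)$. The ideal $(\nu)\subseteq\FF_2[C]$ is $\{0,\nu\}$, so it suffices to show that $\chi(x)$ is nonzero and lies in this ideal.

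Let $\epsilon\colon\ZZ[C]\to\ZZ$ be the augmentation. The image of $\epsilon_*x$ in $K_3(\FF_3;\ZZ/2)$ is $\{2\}\beta$, which is nonzero by Lemma \ref{lem:F3}. So $\epsilon_*x$ is not divisible by $2$. Theorem \ref{thm:point} now gives $\epsilon(\chi(x))=\chi(\epsilon_*x)=1$.

The idempotent $\nu/n$ splits off from $\Sph_{(2)}[C]$ a factor $R$ with
\[
\pi_0R=\Lambda:=\ZZ_{(2)}[C]/(\nu),\qquad\pi_1R=\FF_2[C]/(\nu).
\]
Since $\nu=1+u(g+g^3+\dots+g^{n-2})$, the element $u$ is a unit of $\Lambda$. The ring $\Lambda$ is regular, and $\Lambda/2$ is a product of finite fields of characteristic $2$, so $K_3(\Lambda/2;\ZZ/2)=0$. By localization, $K_3(\Lambda;\ZZ/2)$ injects into $K_3(\Lambda[\frac12];\ZZ/2)$. It follows that $x$ maps to $\{u\}\beta$ already in $K_3(\Lambda;\ZZ/2)$.

This class lifts to $K_3(R;\ZZ/2)$, because $K_1(R)=K_1(\Lambda)$ and $\beta$ comes from the sphere. So $\chi(x)$ maps to zero in $\pi_2(F(R);\ZZ/2)=\FF_2[C]/(\nu)$.
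\end{proof}

By naturality, this proves part (2) of Theorem \ref{C}.

\subsection{Real elements}

Let $n\geq3$ be odd. We use two standard facts about $K_3(\ZZ[\zeta_n])=K_3(\QQ(\zeta_n))$; see \cite[\S IV.1, \S\S VI.1--2, \S VI.5]{Wei}.
\begin{enumerate}
\item[(K1)] A class fixed by complex conjugation is torsion. Indeed, twice such a class comes from the maximal real subfield, whose $K_3$ is finite by the theorems of Quillen and Borel.
\item[(K2)] The $2$-primary torsion is cyclic of order $8$, and it injects into $K_3(\ZZ[\zeta_n]/\fq)$ for every prime $\fq\nmid2$. Indeed, it is detected by the $e$-invariant, which is compatible with reduction.
\end{enumerate}
For $y\in K_3(\ZZ[C])$, write $\bar y$ for the image of $y$ under the inversion automorphism of $C$.

\begin{lemma}\label{lem:real}
Let $C$ be cyclic of odd order $n\geq3$. If $y\in K_3(\ZZ[C])$ satisfies $\bar y=y$, then $\chi(y)\in\FF_2\cdot1$.
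\end{lemma}
\begin{proof}
Each character $\theta\colon C\to\mu_n$ gives a class $\theta_*y\in K_3(\ZZ[\zeta_n])$. It is fixed by complex conjugation, so it is torsion by (K1).

Suppose that the order of $\theta/\theta'$ is a power of a prime $q\mid n$. Then $\theta$ and $\theta'$ agree modulo a prime above $q$. By (K2), the classes $\theta_*y$ and $\theta'_*y$ have the same $2$-primary part. Every character is joined to the trivial character $\epsilon$ by such steps. So all $\theta_*y$ have the same $2$-primary part as $\epsilon_*y$.

Let $R_n$ be a factor of $\Sph_{(2)}[C]$ with $\pi_0R_n=\ZZ_{(2)}[\zeta_n]$ and $\pi_1R_n=\ZZ[\zeta_n]/2$. Every $\theta$ lifts to a ring map $\Sph[C]\to R_n$, namely an endomorphism of $C$ followed by the projection. By naturality,
\[
\theta(\chi(y))=\chi(\theta_*y)=\chi(\epsilon_*y)=\epsilon(\chi(y))\quad\text{in }\ZZ[\zeta_n]/2.
\]
Since $n$ is odd, the characters are jointly injective on $\FF_2[C]$. Hence $\chi(y)=\epsilon(\chi(y))\cdot1$.
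\end{proof}

To pass to a finite group $W$ we use restriction of scalars to a subgroup $V$. On units this is the regular representation $GL_1(\Sph[W])\to GL_{[W:V]}(\Sph[V])$. By Theorem \ref{thm:wald}, its effect on $\pi_2F$ sends $[w]$ to the sum of the classes $[a^{-1}wa]$ over the cosets $aV$ fixed by $w$. Counting cosets, we find for $\gamma\in V$ that
\begin{equation}\label{eq:res}
\chi(\res^W_Vx)_\gamma=[Z_W(\gamma):Z_V(\gamma)]\cdot\chi(x)_\gamma.
\end{equation}

\begin{proposition}\label{prop:real}
Let $W$ be finite, $x\in K_3(\ZZ[W])$, and $1\neq g\in W$. Then $\chi(x)_g=\chi(x)_{g^{-1}}$, and this coefficient vanishes if $g$ is real.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:square} we may assume that $C=\langle g\rangle$ has odd order. Let $P$ be a Sylow $2$-subgroup of $N_WC$. Then $P_0=P\cap Z_WC$ is a Sylow $2$-subgroup of $Z_WC$. Put $V=C\rtimes P$, let $\rho\colon V\to\Gamma=V/P_0$ be the quotient map, and define
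\[
y=\res^\Gamma_C\,\rho_*\res^W_Vx\in K_3(\ZZ[C]).
\]

We claim that $\chi(y)_\gamma=\chi(x)_\gamma$ for every generator $\gamma$ of $C$. The two restrictions preserve this coefficient by \eqref{eq:res}, since $Z_V(\gamma)=C\times P_0$ has odd index in $Z_W(\gamma)$ and $Z_\Gamma(\gamma)=C$. The map $\rho_*$ preserves it by Corollary \ref{cor:square}, since $\rho$ is bijective on conjugacy classes of elements of odd order.

Lemma \ref{lem:real}, applied to $y+\bar y$, now gives the first assertion. If $g$ is real, then inversion lies in $P/P_0$, which is the Sylow $2$-subgroup of the abelian group $N_WC/Z_WC$. A class restricted from $\Gamma$ is invariant under conjugation by $\Gamma$, so $\bar y=y$. The lemma then applies to $y$ itself.
\end{proof}

\subsection{Two arithmetic examples}

We next determine the image of $\chi$ in two cases that Theorem \ref{C} does not settle in general. Let $E=\QQ(\zeta_n)$ with $n\geq3$ odd. By work of Merkurjev--Suslin and Levine (see \cite[Ch.~VI]{Wei} and \cite{RW}), there are compatible natural isomorphisms with \'etale cohomology
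\begin{align*}
K_3(\ZZ[\zeta_n])\otimes\ZZ_2&\cong H^1(\ZZ[\zeta_n,\tfrac1{2n}];\ZZ_2(2)),\\
K_3(\ZZ[\zeta_n]/\fq)\otimes\ZZ_2&\cong H^1(E_\fq;\ZZ_2(2))&&(\fq\nmid2),\\
K_3(E_\fq;\ZZ/2)&\cong H^1(E_\fq;\ZZ/2)=E_\fq^\times/2&&(\fq\mid2).
\end{align*}
The last of these sends $\{a\}\beta$ to $a$.

\begin{proposition}\label{prop:prime}
Let $p$ be an odd prime such that $E=\QQ(\zeta_p)$ has odd class number. Then the image of $\chi$ in $\FF_2[C_p]$ has dimension $1+s(C_p)$.
\end{proposition}
\begin{proof}
The dimension is at most $1+s(C_p)$ by Theorem \ref{C}. Let $E^+$ be the real subfield, of degree $m$, with ring of integers $\mathfrak o$. It has $s=s(C_p)$ primes above $2$, and its class number is odd. Write $E=E^+(\sqrt D)$. This extension is unramified above $2$, and $D$ has odd valuation at the prime above $p$.

\emph{Step 1: $\chi$ is a valuation.} Let $\fq\mid2$ be a prime of $E$. The $2$-completion of $R_p$ has a factor with $\pi_0=\ZZ[\zeta_p]_\fq$. Its boundary map $\chi$ extends to $K_3(\ZZ[\zeta_p]_\fq;\ZZ/2)$, which is $E_\fq^\times/2$ by localization. As in Proposition \ref{prop:cyclotomic}, it vanishes on $\{a\}\beta$ for units $a$. It is nonzero by Theorem \ref{thm:point}. So it is given by the parity of the valuation.

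\emph{Step 2: units.} Consider the map
\[
\mathfrak o^\times/2\to\prod_{\fq\mid2}\mathfrak o_\fq^\times\big/(\mathfrak o_\fq^\times)^2(1+4\mathfrak o_\fq)
\]
between groups of order $2^m$. If $a$ is in the kernel, then $E(\sqrt a)/E$ is unramified, so $a$ is a square in $E$. Since $aD$ has odd valuation above $p$, it follows that $a$ is a square in $E^+$. The map is thus bijective. The Hilbert symbol $(-,-1)_\fq$ is a nontrivial character of the factor at $\fq$. So the units with $(a,-1)_\fq=1$ for all $\fq\mid2$ form a subspace of $\mathfrak o^\times/2$ of dimension $m-s$.

\emph{Step 3: global classes.} Let $\delta$ be the character of $E/E^+$, and put $M=H^1(\mathfrak o[\frac1{2p}];\ZZ_2(2)\otimes\delta)$. This module has rank $m$ by Borel's theorem. It has nonzero torsion, since $H^0$ vanishes for these coefficients but not for their reduction modulo $2$. So $M/2$ is a subspace of dimension at least $m+1$ of
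\[
H^1(\mathfrak o[\tfrac1{2p}];\ZZ/2)=\mathfrak o[\tfrac1{2p}]^\times/2.
\]
Each $a\in M/2$ is killed by the Bockstein for $\ZZ/4(2)\otimes\delta=\ZZ/4\otimes\delta$. This Bockstein is $a\mapsto a\cup a+a\cup\delta$, so $(a,-D)_\fq=1$ for all $\fq$.

Let $U\subseteq M/2$ consist of the classes of even valuation above $p$, so that $\dim U\geq m$. Consider the map $U\to\FF_2^s$ given by the valuations above $2$. Its kernel consists of units. For a unit $a$ we have $(a,D)_\fq=1$ when $\fq\mid2$, so Step 2 bounds the dimension of the kernel by $m-s$. Hence $U\to\FF_2^s$ is onto. By Step 1, the image of $M$ in $K_3(\ZZ[\zeta_p])\otimes\ZZ_2$ is carried by $\chi$ onto a space of dimension $s$.

\emph{Step 4: lifting to the group ring.} Complex conjugation negates any class $z$ in the image of $M$, and it acts trivially on the residue field $\FF_p$. So the reduction of $z$ in the cyclic group $K_3(\FF_p)\otimes\ZZ_2$ has order at most $2$. By (K2), we can make this reduction zero by adding a torsion class divisible by $2$, which does not change $\chi(z)$.

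The square $\ZZ[C_p]=\ZZ\times_{\FF_p}\ZZ[\zeta_p]$ has a Mayer--Vietoris sequence in $K$-theory after inverting $p$ \cite{Cha}. Thus $(0,z)$ lifts to $K_3(\ZZ[C_p])\otimes\ZZ_2$. We obtain $s$ independent elements of augmentation zero in the image of $\chi$, and this image also contains $1$.
\end{proof}

\begin{example}\label{ex:60}
Let $W=C\rtimes C_4$, where $C$ is cyclic of order $15$ and a generator of $C_4$ acts by squaring. The elements of order $3$ and $5$ are real and those of order $15$ are not, and $s(W)=1$. We claim that the image of $\chi$ is nevertheless $\FF_2\cdot[1]$.

Given $x\in K_3(\ZZ[W])$, let $y=\res^W_Cx$, which is invariant under squaring. We work in $K_3(\ZZ[\zeta_{15}])\otimes\ZZ_2$. If $\theta$ has order $3$ or $5$, then $\theta_*y$ is fixed by complex conjugation, so $\theta_*y=\epsilon_*y$ as in Lemma \ref{lem:real}. For faithful $\theta$, the class $z=\theta_*y-\epsilon_*y$ therefore reduces to zero at all primes above $3$ and $5$. By (K1) and (K2), the sum of $z$ and its complex conjugate is zero. Since $z$ is also fixed by $\zeta_{15}\mapsto\zeta_{15}^2$, the Galois group acts on $z$ through a quadratic character $\delta$.

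The group $H^0(-;\ZZ_2(2))$ vanishes for $\QQ(\zeta_{15})$ and for its completions at finite primes. By inflation--restriction, $z$ comes from a class in $H^1(\ZZ[\frac1{30}];\ZZ_2(2)\otimes\delta)$ that vanishes over $\QQ_3$ and $\QQ_5$. The reduction of this class modulo $2$ is an element of $\langle-1,2,3,5\rangle\subseteq\QQ^\times/2$ that is a square in $\QQ_3$ and $\QQ_5$, and so it is trivial. Thus $z$ is divisible by $2$. As in Lemma \ref{lem:real}, we conclude that $\chi(y)\in\FF_2\cdot1$. By \eqref{eq:res}, no element of order $15$ occurs in $\chi(x)$, and Theorem \ref{C} excludes the other nontrivial classes.
\end{example}

\subsection{Computing the kernel}\label{sub:kernel}

\begin{proof}[Proof of Theorem \ref{B}]
For a finite group $W$, let $d(W)$ be the dimension of the cokernel of $\chi\colon K_3(\ZZ[W])\to\FF_2[\conj W]$.

Fix $H$, and put $W=WH$ and $Y=X^H_{hW}$. The map $Y\to BW$ is an equivalence on fundamental groupoids, and a point of $X^G$ gives it a section. By naturality, the boundary map for $Y$ is that for $BW$, followed by the inclusion of the summand $\FF_2[\conj W]$ of $\pi_2F(Y)$. The formula for the kernel now follows from Corollary \ref{cor:wald} and Proposition \ref{prop:split}.

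By Corollary \ref{cor:square} and Proposition \ref{prop:real}, the image of $\chi$ has dimension at most $1+s(W)$. By Proposition \ref{prop:cyclotomic}, it contains $\sum_{\gamma\in C}[\gamma]$ for each cyclic subgroup $C$ of odd order. In this sum the class of a generator has coefficient $[N_WC:Z_WC]$, and the non-generators have smaller order. So the trivial subgroup and the subgroups counted by $c(W)$ give $1+c(W)$ independent elements. This proves both bounds.

We have $c(W)=s(W)$ if every non-real element $w$ of odd order $n$ satisfies two conditions: the index $[N_W\langle w\rangle:Z_W\langle w\rangle]$ is odd, and $-1$ and $2$ generate $(\ZZ/n)^\times$. The first condition is automatic if $n$ is a prime power, since $-1$ is then the only involution in $(\ZZ/n)^\times$. We check the listed cases.
\begin{itemize}
\item If $|W|=2^a3^b$, both conditions hold, as $2$ is a primitive root modulo every power of $3$.
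\item If $|W|<30$, both hold unless $W=C_{17}$. Indeed, the second holds for all odd $n<30$ other than $17$, and the orders $15$ and $21$ occur only when $W$ is cyclic.
\item A Weyl group of a dihedral group is dihedral or has order at most $2$, so all its elements are real.
\item Proposition \ref{prop:prime} covers the stated groups of prime order. These include $C_{17}$, since $\QQ(\zeta_{17})$ has class number $1$.
\end{itemize}
Finally, the upper bound is not attained by $C_{17}$, for which $c=1$ and $s=2$. The lower bound is not attained in Example \ref{ex:60}.
\end{proof}

\begin{example}
Let $X$ be a point. The kernel of $L$ on $\pi_2^G$ is $\ZZ/2$ for $G=C_2$, and it is $(\ZZ/2)^{p-2}$ for $G=C_p$ with $p=3,5,7,11,13$. If $G$ is a $2$-group, it has dimension $\sum_{(H)}(k(WH)-1)$.
\end{example}

\section{Geometric fixed points of the fiber}\label{sec:geometric}

In this section we prove Theorem \ref{D}. We first split $\Phi^GL$ over the normal subgroups of $G$, and then compute the summands of its fiber.

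\subsection{A splitting over normal subgroups}

For a finite group $W$, let $\mathcal P_W\subset\cO_W$ consist of the orbits other than $W/W$. Its colimit $E\mathcal P_W$ in $\cS_W$ has empty $W$-fixed points, and contractible fixed points for all proper subgroups. Isotropy separation gives, for a spectral Mackey functor $M$,
\begin{equation}\label{eq:phi}
\Phi^GM\simeq\cofib\Bigl(\colim_{T\in\mathcal P_G}M(T)\to M(G/G)\Bigr),
\end{equation}
where all the maps are transfers.

\begin{definition}
Let $D$ be a functor from spaces to spectra, or to cyclotomic spectra, and let $Y$ be a space with $W$-action. The \emph{primitive part} of $D(Y_{hW})$ is
\[
D^{\prim}(Y;W)=\cofib\Bigl(\colim_{T\in\mathcal P_W}D((Y\times T)_{hW})\to D(Y_{hW})\Bigr).
\]
If $W$ is trivial, this is $D(Y)$.
\end{definition}

\begin{proposition}\label{prop:normal}
There is a natural equivalence
\[
\Phi^GF_G(X)\simeq\bigoplus_{N\trianglelefteq G}F^{\prim}(X^N;G/N).
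\]
The source and target of $\Phi^GL$ have compatible splittings of the same form.
\end{proposition}
\begin{proof}
Let $D$ be one of $F$, $A$, and $K(\ZZ[\Pi(-)])$. For $H\leq G$ and a finite $WH$-set $U$, put $D_H(U)=D((X^H\times U)_{hWH})$. This functor takes disjoint unions to sums, so it extends to a colimit-preserving functor $D_H\colon\cS_{WH}\to\Sp$. The functor $(-)^H\colon\cS_G\to\cS_{WH}$ also preserves colimits. By \eqref{eq:phi} and Proposition \ref{prop:split}, the geometric fixed points in question are
\[
\bigoplus_{(H)\leq G}\cofib\bigl(D_H((E\mathcal P_G)^H)\to D_H(*)\bigr).
\]
If $H$ is not normal, then every subgroup of $N_GH$ is proper in $G$. So $(E\mathcal P_G)^H$ is $WH$-contractible and the summand vanishes. If $H$ is normal, then $(E\mathcal P_G)^H=E\mathcal P_{G/H}$, and the summand is $D^{\prim}(X^H;G/H)$.
\end{proof}

\subsection{The primitive part of the fiber}

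\begin{theorem}\label{thm:prim}
Let $Y$ be a space with $W$-action, and put $B=Y_{hW}$. Abbreviate $F^{\prim}(Y;W)$ to $F^{\prim}$, and likewise for $\Theta$.
\begin{enumerate}
\item As a spectrum with $\TT$-action, $\Theta^{\prim}$ is the fiber of
\[
\Sigma^\infty_+\cL^{\gen}B\to\THH(\ZZ)\otimes\Sigma^\infty_+\cL^{\gen}\tau_{\leq1}B.
\]
\item After completion at any prime, $F^{\prim}\simeq\TC(\Theta^{\prim})$.
\item Rationally, and after completion at any prime dividing $|W|$, $F^{\prim}\simeq\Sigma\Theta^{\prim}_{h\TT}$.
\item If $\cL^{\gen}B$ is empty, then $F^{\prim}=0$. In general $F^{\prim}$ has no homotopy below degree $2$, and $\pi_2F^{\prim}\cong H_0(\cL^{\gen}B;\ZZ/2\oplus\pi_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a space $B'$ over $BW$ and a finite $W$-set $T$, let $B'_T=B'\times_{BW}T_{hW}$. Then $B_T=(Y\times T)_{hW}$ and $\tau_{\leq1}(B_T)=(\tau_{\leq1}B)_T$.

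The fiber of $\cL(B'_T)\to\cL B'$ over a loop with monodromy $w$ is the fixed set $T^w$. So the fiber of $\colim_{T\in\mathcal P_W}\cL(B'_T)\to\cL B'$ over this loop is $(E\mathcal P_W)^{\langle w\rangle}$. This is empty if $w$ generates $W$, and contractible otherwise. The colimit is therefore the complement of $\cL^{\gen}B'$.

Let $Q(B')$ be the cyclotomic spectrum obtained from $\Sigma^\infty_+\cL B'$ by collapsing this complement. Its underlying spectrum with $\TT$-action is $\Sigma^\infty_+\cL^{\gen}B'$. Colimits of cyclotomic spectra are computed on underlying spectra, so
\begin{equation}\label{eq:Q}
\Theta^{\prim}\simeq\fib\bigl(\Sph\otimes Q(B)\to\THH(\ZZ)\otimes Q(\tau_{\leq1}B)\bigr).
\end{equation}

(2) The cyclotomic trace induces a map $F^{\prim}\to\TC(\Theta^{\prim})$. It is an equivalence modulo $p$ by parts (1) and (2) of Theorem \ref{thm:trace}.

(3) The rational statement follows from Theorem \ref{thm:trace}(3), since homotopy orbits preserve colimits.

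Suppose that $p$ divides $|W|$. Then no $p$th power generates $W$, so the map that traverses a loop $p$ times lands in the collapsed components. This gives a $\TT$-equivariant nullhomotopy of $\varphi_p$ on $Q(B')$, natural in $B'$. For a cyclotomic spectrum $M$, the Frobenius of $M\otimes Q(B')$ factors through $\varphi_p\otimes\varphi_p$, so it is null naturally in $M$ and $B'$. By \eqref{eq:Q}, the Frobenius $\varphi_p$ of $\Theta^{\prim}$ is null. The formula for $\TC$ in \cite[\S II.4]{NS} then gives, after $p$-completion,
\[
\TC(\Theta^{\prim})\simeq\fib\bigl(\mathrm{can}\colon(\Theta^{\prim})^{h\TT}\to(\Theta^{\prim})^{t\TT}\bigr)\simeq\Sigma\Theta^{\prim}_{h\TT}.
\]

(4) The spaces $\cL^{\gen}B$ and $\cL^{\gen}\tau_{\leq1}B$ have the same components. If they are empty, then $\Theta^{\prim}=0$. By (2) and (3), the spectrum $F^{\prim}$ then vanishes rationally and modulo every prime, so it is zero.

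In general, Theorem \ref{thm:wald} shows that $F^{\prim}$ has no homotopy below degree $2$. It also shows that $\pi_2F^{\prim}$ is the cokernel of $\bigoplus_{T\in\mathcal P_W}\pi_2F(B_T)\to\pi_2F(B)$. The coverings $B_T\to B$ are isomorphisms on $\pi_2$, and a loop lifts to a loop in one of them exactly when it is not in $\cL^{\gen}B$. The formula follows from Corollary \ref{cor:wald}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
A loop in $Y_{hW}$ with monodromy $w$ exists exactly when $w$ preserves a path component of $Y$. Thus $\cL^{\gen}(Y_{hW})$ is nonempty exactly when $W$ is cyclic and preserves a component of $Y$. By Theorem \ref{thm:prim}(4), the spectrum $F^{\prim}(Y;W)$ has nonzero $\pi_2$ in this case, and it vanishes otherwise. Now apply Proposition \ref{prop:normal} and parts (1) and (3) of Theorem \ref{thm:prim}.
\end{proof}

\begin{example}
If $G$ is perfect, then $\Phi^GF_G(X)\simeq F(X^G)$. So the fiber of $\Phi^GL$ depends only on the fixed set $X^G$.
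\end{example}

\begin{example}
If $X$ is connected and $G$ acts freely, then $\Phi^GL$ is an equivalence if and only if $G$ is not cyclic. Its source and target need not vanish. For $G=Q_8$ and $X=EG$, both have $\pi_0\cong\widetilde K_0(\ZZ[Q_8])\cong\ZZ/2$, since $\widetilde K_0(\ZZ[H])=0$ for the proper subgroups $H$ of $Q_8$.
\end{example}

\begin{thebibliography}{GIMM}

\bibitem[BD]{BD} B.~Badzioch and W.~Dorabia\l a, \emph{Fixed points of the equivariant algebraic $K$-theory of spaces}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem[Bar]{Bar} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. 304 (2017).

\bibitem[BHM]{BHM} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

\bibitem[BW]{BW} M.~B\"okstedt and F.~Waldhausen, \emph{The map $BSG\to A(*)\to QS^0$}, in Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, 1987.

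\bibitem[CCM]{CCM} M.~Calle, D.~Chan, and A.~Mejia, \emph{A linearization map for genuine equivariant algebraic $K$-theory}, arXiv:2309.08025.

\bibitem[Cha]{Cha} R.~Charney, \emph{A note on excision in $K$-theory}, in Lecture Notes in Math. 1046, Springer, 1984.

\bibitem[CMM]{CMM} D.~Clausen, A.~Mathew, and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem[DGM]{DGM} B.~I. Dundas, T.~Goodwillie, and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[Goo]{Goo} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).

\bibitem[GIMM]{GIMM} T.~Goodwillie, K.~Igusa, C.~Malkiewich, and M.~Merling, \emph{The splitting of the stable space of equivariant $h$-cobordisms}, arXiv:2611.09557.

\bibitem[HW]{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).

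\bibitem[HN]{HN} L.~Hesselholt and T.~Nikolaus, \emph{Topological cyclic homology}, in Handbook of homotopy theory, CRC Press, 2020.

\bibitem[HR]{HR} K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

\bibitem[Igu]{Igu} K.~Igusa, \emph{Generalized Grassmann invariant -- redrawn}, arXiv:2502.19147.

\bibitem[L\"uc]{Luc} W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem[LRRV]{LRRV} W.~L\"uck, H.~Reich, J.~Rognes, and M.~Varisco, \emph{Assembly maps for topological cyclic homology in group algebras}, J. Reine Angew. Math. 755 (2019).

\bibitem[MM]{MM} C.~Malkiewich and M.~Merling, \emph{Equivariant $A$-theory}, Doc. Math. 24 (2019).

\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016).

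\bibitem[May]{May} J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[RW]{RW} J.~Rognes and C.~Weibel, \emph{Two-primary algebraic $K$-theory of integers in number fields}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Sch]{Sch} C.~Schlichtkrull, \emph{Units of ring spectra and their traces in algebraic $K$-theory}, Geom. Topol. 8 (2004).

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of topological spaces. I}, Proc. Sympos. Pure Math. 32, Part 1, 1978.

\bibitem[Wei]{Wei} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
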